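\documentclass[twoside,11pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Asn}{\mathcal{A}_{sn}}
\newcommand{\Jsn}{\mathcal{J}_{sn}}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}

\title[The radical of the bidual of a group algebra]{Nilpotence of the radical of the bidual of a group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Arens product, Jacobson radical, invariant mean, just infinite group, Furstenberg boundary, C*-simple group}
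\subjclass[2020]{43A20 (primary); 43A07, 46H10, 37B05 (secondary)}

\begin{document}

\begin{abstract}
Let $G$ be a group. We study the Jacobson radical of $\ell^1(G)^{**}$ with the first Arens product. We show that it contains nilpotent ideals of arbitrarily large index when $G=\Z$, and indeed whenever $G$ is infinite, finitely-generated and elementary amenable. We next prove that the radical is non-zero for every infinite group, and that for a countable non-amenable group it is nilpotent of index $3$ exactly when the group is C*-simple modulo a finite normal subgroup. We then characterise the countable groups for which the radical has square zero, and give infinite examples. These results answer questions of White arising from a problem of Dales and Lau. We also extend White's nilpotence theorem for just infinite groups from the algebra $\Asn(G)$ to the left ideal that it generates.
\end{abstract}

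\maketitle

\section{Introduction}
\noindent
Let $G$ be a group, and give $\ell^1(G)^{**}$ the first Arens product $\Box$. In this article we investigate when the Jacobson radical of this algebra is nilpotent, and with what index.

The subject began with the observation of Civin and Yood \cite{CY} that the difference of two invariant means is a radical element of square zero. Dales and Lau \cite[Chapter 14, Question 3]{DL} asked whether the whole radical always has square zero. White \cite{W18} showed that this fails for $\Z^2$, and that the radical is not nilpotent for $\oplus_\N\Z$. In \cite[Theorem 1.2]{W20} he found nilpotent left ideals of arbitrarily large index for every amenable branch group. These arguments use invariant means on the factors of a direct product of infinite subgroups, and in \cite{W20} it is left open whether the radical has square zero for $G=\Z$, or for any infinite group. Our first theorem settles the case of $\Z$.

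\begin{theorem}\label{A}
Let $G$ be a group with an amenable normal subgroup $N$ such that $G/N$ either has a finite index subgroup with infinite centre, or is an amenable branch group. Then $\ell^1(G)^{**}$ has nilpotent ideals of arbitrarily large index, and its radical has elements that are not nilpotent. This applies to every infinite virtually soluble group, and to every infinite, finitely-generated, elementary amenable group.
\end{theorem}

The branch case is deduced from White's theorem. The new ingredient in the other case is that subgroups can be replaced by sets of numbers whose digits lie in prescribed positions.

For non-amenable groups it has not been known in general whether there is any radical at all. Granirer \cite{Gra} proved that $\rad L^1(G)^{**}\neq\{0\}$ for a locally compact group which is non-discrete, or is discrete, infinite and amenable. White \cite[Corollary 4.5]{W18} did so for discrete groups with an infinite, amenable, complemented normal subgroup. The case of free groups is a long-standing problem, recorded as open in \cite[Section 3]{W26}. Recall that a group is \textit{C*-simple} if its reduced C*-algebra is simple.

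\begin{theorem}\label{B}
Let $G$ be an infinite group. Then
\begin{enumerate}
\item[\rm (i)] $\rad\ell^1(G)^{**}\neq\{0\}$;
\item[\rm (ii)] if $G$ is not amenable then $(\rad\ell^1(G)^{**})^{\Box2}\neq\{0\}$;
\item[\rm (iii)] if $G$ is countable and not amenable, then $(\rad\ell^1(G)^{**})^{\Box3}=\{0\}$ if and only if $G/N$ is C*-simple for some finite normal subgroup $N$.
\end{enumerate}
\end{theorem}

With Granirer's theorem, part (i) shows that, for a locally compact group $G$, the algebra $L^1(G)^{**}$ is semisimple if and only if $G$ is finite. For a countable non-abelian free group the radical is nilpotent of index exactly $3$.

We return to the question of Dales and Lau. White \cite[Theorem 1.3]{W20} showed that an amenable just infinite group whose radical has square zero must be hereditarily just infinite. We obtain a condition that is necessary and sufficient. Given a finite set $L\subset G$, we call $D\subset G$ \textit{$L$-separated} if $lD\cap D=\emptyset$ for each $l\in L\setminus\{e\}$. We call a positive functional $\nu$ on $\ell^\infty(G)$ \textit{uniformly conservative} if for each $\eps>0$ there is a finite set $L$ such that $\nu(t^{-1}D)\leq\eps$ for every $t\in G$ and every $L$-separated set $D$. Invariant means on infinite groups have this property, and so do means that are absolutely continuous with respect to them.

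\begin{theorem}\label{C}
Let $G$ be a countably infinite group. Then $(\rad\ell^1(G)^{**})^{\Box2}=\{0\}$ if and only if $G$ is amenable and every uniformly conservative mean on $G$ is absolutely continuous with respect to some invariant mean. These conditions hold for $G=\PSL_2(\F)$, where $\F$ is any infinite algebraic extension of a finite field.
\end{theorem}

Corollary \ref{subgroups} turns the condition into a restriction on subgroups. We do not know whether countability can be removed from Theorem \ref{B}(iii) or Theorem \ref{C}, and we do not have a description of all the groups with nilpotent radical.

Our last result concerns the algebra $\Asn(G)$ generated by the invariant differences on subnormal subgroups of $G$, and the left ideal $\Jsn(G)$ of $\ell^1(G)^{**}$ that they generate. For amenable just infinite groups, White \cite[Theorem 1.1]{W20} found the index of nilpotence of $\Asn(G)$ in terms of the rank or of Wilson's structure lattice $\mathcal L(G)$. He left open the corresponding statement for $\Jsn(G)$, apart from some special cases.

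\begin{theorem}\label{D}
Let $G$ be an amenable just infinite group. Then $\Jsn(G)$ is nilpotent precisely when $G$ is not a branch group. In that case its index equals that of $\Asn(G)$, namely $\rank G+1$ if $G$ is virtually abelian, and $\log_2|\mathcal L(G)|+1$ otherwise.
\end{theorem}

Section 2 contains notation and background. In Section 3 we prove Theorems \ref{A} and \ref{D}. Section 4 provides two tools for a general countable group, one which produces radical elements and one which shows that an element is not radical. We apply them in Section 5 to prove Theorem \ref{B}, and in Section 6 to prove Theorem \ref{C}.

\section{Background and Notation}
\subsection{General Notation}
We write $\chi_B$ for the characteristic function of a set $B$. Algebras are complex, and ideals are two-sided unless stated otherwise. The \textit{index} of a nilpotent ideal $I$ is the least $n$ with $I^n=\{0\}$. The radical of a unital Banach algebra $A$ is the closed ideal of those $a$ for which every element of $Aa$ is quasi-nilpotent. It contains all nilpotent left ideals, and in particular every $a$ with $aAa=\{0\}$. A nilpotent left ideal generates a nilpotent ideal of the same index. If $I_1,\dots,I_n$ are ideals of square zero then $(I_1+\dots+I_n)^{n+1}=\{0\}$.

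\subsection{Group Theory}
A \textit{window} is a finite set $L\subset G$ with $e\in L=L^{-1}$. The graph joining $s$ to $ls$ for $l\in L\setminus\{e\}$ has degree $|L|-1$, so that $G$ can be partitioned into at most $|L|$ sets that are $L$-separated. Right translates of $L$-separated sets are $L$-separated. If $D$ is $F^{-1}F$-separated then the sets $sD$ $(s\in F)$ are pairwise disjoint.

A \textit{$G$-boundary} is a minimal, strongly proximal, compact $G$-space. Throughout, $X$ denotes the \textit{Furstenberg boundary} of $G$, the $G$-boundary that maps equivariantly onto every other. We need the following facts, all of which can be found in \cite[Sections 2 and 3]{BKKO}. They go back to Furstenberg and to Kalantar and Kennedy \cite{KK}.
\begin{enumerate}
\item[(F1)] The space $X$ is extremally disconnected. It is a point if $G$ is amenable, and otherwise has no isolated points.
\item[(F2)] There is a unital, positive, equivariant linear map $\theta\colon\ell^\infty(G)\to C(X)$. We call any such map a \textit{boundary map}.
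\item[(F3)] The identity is the only unital, positive, equivariant linear map $C(X)\to C(X)$.
\item[(F4)] Each stabiliser $G_x$ is amenable, and each element of $G$ has an open fixed point set.
\item[(F5)] $G$ is C*-simple if and only if it acts freely on $X$, if and only if it acts freely on some $G$-boundary.
\end{enumerate}

\subsection{Arens Products and Means}
We write $\M=\M(G)=(\ell^1(G)^{**},\Box)$ and $\R=\rad\M$. For $s,t\in G$, $f\in\ell^\infty(G)$ and $\Phi\in\M$ we put
$$(sf)(t)=f(s^{-1}t),\qquad s\Phi=\delta_s\Box\Phi,\qquad (T_\Phi f)(s)=\langle s\Phi,f\rangle=\langle\Phi,s^{-1}f\rangle.$$
The product is given by $\langle\Psi\Box\Phi,f\rangle=\langle\Psi,T_\Phi f\rangle$. It is weak*-continuous in $\Psi$, and it is weak*-continuous in $\Phi$ when $\Psi\in\ell^1(G)$. Hence central elements of $\ell^1(G)$ are central in $\M$. The map $\Phi\mapsto T_\Phi$ is an isometric isomorphism from $\M$ onto the algebra of bounded operators on $\ell^\infty(G)$ that commute with left translations; its inverse sends $T$ to the functional $f\mapsto(Tf)(e)$. Note that $(T_{\delta_t}f)(s)=f(st)$. A subspace of $\ell^\infty(G)$ is \textit{introverted} if it is invariant under every $T_\Phi$.

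Invariance of a functional always means left invariance. Following \cite{W20}, an \textit{invariant difference} on $G$ is an invariant $\Gamma\in\M$ with $\langle\Gamma,1\rangle=0$. The invariant differences form an ideal of square zero. For $H\leq G$ we regard $\M(H)$ as a subalgebra of $\M(G)$. If $\nu$ is an invariant mean on $H$, then $T_\nu$ projects $\ell^\infty(G)$ onto the space of functions that are constant on each coset $sH$.

We identify $\M$ with the space of regular Borel measures on $\beta G$. This gives meaning to $|\Phi|$, to absolute continuity, and to singularity. We have $|T_\Phi f|\leq T_{|\Phi|}|f|$. We write $\Phi(B)=\langle\Phi,\chi_B\rangle$ for $B\subset G$, and $h\cdot\Phi$ for the functional $f\mapsto\langle\Phi,hf\rangle$. Every element that is absolutely continuous with respect to a mean $m$ is a norm limit of elements $h\cdot m$ with $h\in\ell^\infty(G)$. For positive $\mu,\nu\in\M$ we have
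\begin{equation}\label{meet}
\|\mu\wedge\nu\|=\inf\{\mu(B)+\nu(G\setminus B):B\subset G\}.
\end{equation}

A \textit{boundary mean} is a mean $\mu\circ\theta$, where $\theta$ is a boundary map and $\mu$ is a probability measure on $X$. Left translates of boundary means are boundary means, and when $G$ is amenable the boundary means are just the invariant means. We write $\W$ for the set of elements of $\M$ that are absolutely continuous with respect to some boundary mean. Any sequence $\mu_n\circ\theta_n$ is absolutely continuous with respect to $(\sum2^{-n}\mu_n)\circ(\sum2^{-n}\theta_n)$. It follows that each $\Phi\in\M$ has a Lebesgue decomposition $\Phi=\Phi_a+\Phi_s$, where $\Phi_a\in\W$ and $\Phi_s$ is singular to every boundary mean.

\section{Nilpotent Ideals and the Algebra $\Jsn(G)$}
\noindent
In this section we prove Theorems \ref{A} and \ref{D}. In both cases nilpotence comes from the action of $\M$ on introverted subspaces.

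\begin{lemma}\label{perm}
Let $Q$ be either a quotient of $G$ by an amenable normal subgroup, or a finite index normal subgroup of $G$. If $\M(Q)$ has a nilpotent ideal $I$ of index $n$, then $\M(G)$ has a nilpotent ideal of index at least $n$.
\end{lemma}

\begin{proof}
Suppose that $Q=G/N$, and let $\nu$ be an invariant mean on $N$. The range of the projection $T_\nu$ is $\ell^\infty(Q)$, so $T\mapsto TT_\nu$ identifies $\M(Q)$ with the corner $\nu\Box\M\Box\nu$. Then $I\Box\M\Box I=I\Box(\nu\Box\M\Box\nu)\Box I=I^{\Box2}$, and so the ideal of $\M$ generated by $I$ has index $n$.

Suppose instead that $Q$ is normal, with finite transversal $F$. Then $I'=\sum_{t\in F}\delta_t\Box I\Box\delta_{t^{-1}}$ is a nilpotent ideal of $\M(Q)$ which contains $I$ and is invariant under conjugation by $G$. Since $\M=\bigoplus_{t\in F}\M(Q)\Box\delta_t$, the space $\sum_{t\in F}I'\Box\delta_t$ is a nilpotent ideal of $\M$ containing $I$.
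\end{proof}

As in \cite{W18,W20}, we shall combine several ideals of square zero and detect a non-zero product with a suitable test function.

\begin{proposition}\label{centre}
Let $G$ have infinite centre, and let $n\in\N$. Then $\M$ has a nilpotent ideal of index $n+1$.
\end{proposition}

\begin{proof}
We first choose central elements $x_m\neq e$ and integers $r_m\geq2$ $(m\in\N)$ with the following properties, where $C_m=\{x_m^a:0\leq a<r_m\}$ and $\mu_m$ is the uniform probability measure on $C_m$:
\begin{enumerate}
\item[(1)] $\|x_m\mu_m-\mu_m\|\to0$;
\item[(2)] a product $\prod_mc_m$, with $c_m\in C_m$ and $c_m=e$ for almost all $m$, determines its factors.
\end{enumerate}
An infinite abelian group contains $\Z$, a Pr\"ufer $p$-group, or an infinite direct sum of non-trivial finite cyclic groups. In the first case take $x_m=m!$ and $r_m=m+1$. In the second take $x_m$ of order $p^{1+2+\dots+m}$ and $r_m=p^m$. In the third let $x_m$ generate the $m$th summand, and let $r_m$ be its order.

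Split the sequence into $n$ subsequences, written $x_{i,m}$, $C_{i,m}$, $\mu_{i,m}$ $(1\leq i\leq n,\ m\in\N)$, and set
$$Y_i=\{f\in\ell^\infty(G):\lim_m\|x_{i,m}f-f\|=0\}.$$
This space is introverted, because each $T_\Phi$ is bounded and commutes with left translations. Hence
$$I_i=\{\Phi\in\M:T_\Phi(\ell^\infty(G))\subset Y_i,\ T_\Phi(Y_i)=\{0\}\}$$
is an ideal of square zero. Fix a free ultrafilter on $\N$, and let $\Phi_i$ be the weak*-limit along it of
$$\varphi_{i,k}=\mu_{i,1}*\dots*\mu_{i,k-1}*(\delta_{x_{i,k}}-\delta_e)*\delta_{x_{i,k+1}}\qquad(k\in\N).$$
For $f\in\ell^\infty(G)$, centrality gives
$$\|x_{i,m}T_{\Phi_i}f-T_{\Phi_i}f\|\leq2\|x_{i,m}\mu_{i,m}-\mu_{i,m}\|\,\|f\|,\qquad \|T_{\varphi_{i,k}}f\|\leq\|x_{i,k}f-f\|.$$
Therefore $\Phi_i\in I_i$.

Let $B$ be the set of products $\prod c_{i,m}$ as in (2) such that, for each $i$, there is a $k$ with $c_{i,k}\neq e$, $c_{i,k+1}\neq e$, and $c_{i,m}=e$ for $m>k+1$. Multiplying out the brackets expresses $\varphi_{1,k_1}*\dots*\varphi_{n,k_n}$ as a signed sum of $2^n$ probability measures. The one that takes $\delta_{x_{i,k_i}}$ from every bracket is supported in $B$, and by (2) the others vanish on $B$. Taking iterated limits gives $(\Phi_1\Box\cdots\Box\Phi_n)(B)=1$. Thus $I_1+\dots+I_n$ has index $n+1$.
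\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If a finite index subgroup has infinite centre then so does its normal core. The ideals are therefore provided by Lemma \ref{perm}, together with Proposition \ref{centre} or, in the branch case, \cite[Theorem 1.2]{W20}. A Banach algebra whose elements are all nilpotent is itself nilpotent \cite{Grab}, so $\R$ has non-nilpotent elements.

The hypothesis holds if $G$ is amenable and has a finite index subgroup $H$ with infinite abelianisation, since we may take $H$ to be normal and $N=[H,H]$. In an infinite virtually soluble group such an $H$ occurs in the derived series of a finite index soluble subgroup. Finally, consider the class of groups in which every infinite finitely-generated subgroup has a finite index subgroup with infinite abelianisation. It contains the finite and the abelian groups, and is closed under extensions and directed unions. By \cite{Chou} such a class contains all elementary amenable groups.
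\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Since $\Asn(G)\subset\Jsn(G)$, in view of \cite[Theorem 1.1]{W20} we need only bound the index from above when $G$ is not a branch group. The virtually abelian case is \cite[Theorem 4.3]{W20}. In the remaining case, the work of Wilson \cite{Wi} gives the following (see \cite[Theorem 2.3 and Section 4]{W20}). There is a finite index normal subgroup $H=H_1\times\dots\times H_n$, with $n=\log_2|\mathcal L(G)|$, whose factors are permuted by $G$. For each subnormal subgroup $K$, every $K\cap H_i$ is trivial or of finite index in $H_i$, and $K_0=\prod_i(K\cap H_i)$ has finite index in $K$.

For $I\subset\{1,\dots,n\}$, let $Y_I$ be the space of $f\in\ell^\infty(G)$ that are invariant under right translation by some finite index subgroup of $\prod_{i\in I}H_i$. This subgroup can be taken normal in $H$, so $T_\Psi Y_I\subset Y_I$ for $\Psi\in\M(H)$. Also $T_{\delta_t}Y_I=Y_{tI}$ for $t\in G$, and $Y_I\cap Y_J=Y_{I\cup J}$. Hence the spaces $Z_r=\sum_{|I|\geq r}Y_I$ are introverted, with $Z_0=\ell^\infty(G)$ and $Z_{n+1}=\{0\}$. It suffices to show that $T_\Gamma Y_I\subset Z_{|I|+1}$ for every invariant difference $\Gamma$ on a subnormal subgroup $K$.

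Let $f\in Y_I$, and let $J=\{i:K\cap H_i\neq1\}$, which is a $K$-invariant set. If $J\subset I$, then $f$ is right invariant under a finite index subgroup $K_1$ of $K$. The numbers $\Gamma(kK_1)$, for $kK_1\in K/K_1$, are equal and sum to zero, so $T_\Gamma f=0$. If $J\not\subset I$, write $\Gamma=\sum_j\Gamma_j\Box\delta_{t_j}$, where $(t_j)$ is a right transversal for $K_0$ in $K$ and each $\Gamma_j\in\M(K_0)$ is $K_0$-invariant. Then $T_{\Gamma_j}T_{\delta_{t_j}}f\in Y_J\cap Y_{t_jI}=Y_{t_j(I\cup J)}\subset Z_{|I|+1}$, as required.
\end{proof}

\section{Constructing and Excluding Radical Elements}
\noindent
In this section $G$ is countably infinite. For a mean $\nu$ and a finitely supported $p\colon G\to[0,\infty)$, define
$$\Sigma(p,\nu)=\mathbb E\Big\|\sum_s\omega_sp(s)\,s\nu\Big\|,$$
where the $\omega_s$ are independent uniform signs. This is subadditive and positively homogeneous in $p$, and does not increase when $p$ is restricted to a subset. Moreover $\Sigma(\delta_t*p,\nu)=\Sigma(p,\nu)$ and $\Sigma(p*\delta_t,\nu)=\Sigma(p,t\nu)$. We call $\nu$ \textit{flat} if $\inf_p\sup_{t\in G}\Sigma(p,t\nu)=0$, where $p$ ranges over the finitely supported probability measures.

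\begin{proposition}\label{flat}
Let $\nu$ be a flat mean. Then there exists $\Theta\in\M$ such that $T_\Theta$ is surjective and $\Theta\Box\M\Box\nu=\{0\}$. In particular $\nu\Box\Theta\in\R$.
\end{proposition}

\begin{proof}
Let $L$ be a window and let $\eps>0$. We first find a real $a\in\ell^1(G)$ of norm one, with finite $L$-separated support, such that $\|a\Box t\nu\|\leq\eps$ for all $t\in G$. Choose a probability measure $p$ with $\sup_t\Sigma(p,t\nu)\leq\eps/|L|$. Restrict it to an $L$-separated set of mass at least $1/|L|$ and renormalise. Now the support $F$ of $p$ is $L$-separated, and $\sup_t\Sigma(p,t\nu)\leq\eps$.

Let $Y=\{y\in G:yF\text{ is }L\text{-separated}\}$. Then $e\in Y$, and $G\setminus Y$ is a finite union of cosets of centralisers. By Neumann's lemma \cite{Ne}, cosets of subgroups of infinite index can be omitted from any finite covering of a group by cosets. Singletons are such cosets, so $Y$ must be infinite. We can therefore choose $y_\omega\in Y$ $(\omega\in\{\pm1\}^F)$ with the sets $Ly_\omega F$ pairwise disjoint. Then
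$$a=2^{-|F|}\sum_\omega\sum_{s\in F}\omega_sp(s)\delta_{y_\omega s}$$
has the required properties, since $\|a\Box t\nu\|\leq\Sigma(p,t\nu)$. So does every right translate of $a$.

Let $(L_n)$ be windows increasing to $G$, and take such an element $a_n$, with support $C_n$, for $L=L_nL_n$ and $\eps=1/n$. After right translation the finite sets $L_nC_n$ are pairwise disjoint. Let $\Theta$ be a weak*-cluster point of $(a_n)$. Goldstine's theorem gives $\|a_n\Box\Psi\Box\nu\|\leq\|\Psi\|/n$ for all $\Psi\in\M$, whence $\Theta\Box\Psi\Box\nu=0$. Given $u\in\ell^\infty(G)$, put $f(lc)=u(l)\operatorname{sgn}a_n(c)$ for $l\in L_n$ and $c\in C_n$, and put $f=0$ elsewhere. Then $T_{a_n}f=u$ on $L_n$, so that $T_\Theta f=u$.
\end{proof}

Our second tool patches together local approximate solutions of the equation $T_\Psi T_\Phi S=T_b$. The passage to a subsequence in its proof is the familiar device behind Rosenthal's lemma \cite{Ro}.

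\begin{proposition}\label{glue}
Let $\Phi\in\M$, let $b\neq0$ be a central element of $\ell^1(G)$, and let $d$ be a non-negative subadditive function on the subsets of $G$, with $d(\emptyset)=0$. Suppose that, for every finite $K\subset G$, every $B\subset G$ and every $\eta>0$, there are a mean $\Psi$, a set $E$ with $d(E)\leq\eta$, and a linear contraction $S$ on $\ell^\infty(G)$ whose values vanish off $E$, such that
\begin{enumerate}
\item[\rm (a)] $|(T_\Psi T_\Phi Su)(k)-(T_bu)(k)|\leq\eta\quad(k\in K,\ \|u\|\leq1)$;
\item[\rm (b)] $(k\Psi\Box|\Phi|)(B)\leq d(B)+\eta\quad(k\in K)$.
\end{enumerate}
Then $\Phi\notin\R$.
\end{proposition}

\begin{proof}
The spectral radius $r$ of $b$ is positive, because $b$ acts on $\ell^2(G)$ as a non-zero normal operator. Let $\eps=r/4$ and $\eta_n=2^{-n}\eps$, and let $(K_n)$ be finite sets increasing to $G$. Recursively choose $\Psi_n$, $E_n$, $S_n$ for the data $K_n$, $B_n=\bigcup_{m<n}E_m$, and $\eta_n$. Then $d(B_n)\leq\eps$, and the sets $E_n'=E_n\setminus B_n$ are pairwise disjoint.

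Put $\rho_n=\sum_{k\in K_n}k\Psi_n\Box|\Phi|$. There is an infinite set $J\subset\N$ such that
$$\rho_n(A_n)\leq\eta_n\quad(n\in J),\qquad\text{where } A_n=\bigcup\{E'_m:m\in J,\ m>n\}.$$
Indeed, once $n$ has been selected, split the larger indices that are still available into infinitely many infinite sets. The corresponding unions of the $E_m'$ are disjoint, so one has $\rho_n$-measure at most $\eta_n$. Make all later selections from that set of indices.

Define a contraction $S$ by the pointwise sum $Su=\sum_{n\in J}\chi_{E_n'}S_nu$. For $n\in J$ and $\|u\|\leq1$, the function $Su-S_nu$ is bounded by $2$ and vanishes off $B_n\cup A_n$. By (a) and (b),
$$|(T_{\Psi_n}T_\Phi Su)(k)-(T_bu)(k)|\leq2\eps+5\eta_n\qquad(k\in K_n).$$
Let $\Psi$ be a weak*-cluster point of $(\Psi_n)_{n\in J}$, and let $\Lambda=\Psi\Box\Phi$. Then $\|T_\Lambda S-T_b\|\leq r/2$, and consequently
\begin{equation}\label{below}
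\|\Xi\Box\Lambda\|\geq\|\Xi\Box b\|-\tfrac r2\|\Xi\|\qquad(\Xi\in\M).
\end{equation}
Take $\lambda$ in the spectrum of $b$ with $|\lambda|=r$. It lies on the boundary of the spectrum, so there are unit vectors $\xi_j\in\ell^1(G)$ with $\xi_j*(b-\lambda\delta_e)\to0$. As $b$ is central, also $\xi_j\Box\Lambda^{\Box m}\Box(b-\lambda\delta_e)\to0$ for each $m$. By \eqref{below} and induction on $m$, we get $\liminf_j\|\xi_j\Box\Lambda^{\Box m}\|\geq(r/2)^m$. Hence $\Lambda$ is not quasi-nilpotent.
\end{proof}

\section{The Radical When $G$ is Not Amenable}
\noindent
In this section we prove Theorem \ref{B}. For a complex measure $\mu$ on $X$, define $P_\mu\colon C(X)\to\ell^\infty(G)$ by $(P_\mu u)(s)=\int u(sz)\,d\mu(z)$, and write $P_x$ when $\mu=\delta_x$. For every boundary map $\theta$ and every $\Psi\in\M$ we have
\begin{equation}\label{rigid}
\theta T_\Psi P_\mu=\Psi(G)\,\mu(X)\,\mathrm{id}_{C(X)}.
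\end{equation}
This is (F3) when $\Psi$ is a mean and $\mu$ a probability measure, and it follows in general by linearity. We begin with two lemmas. The second is a standard argument about stabilisers in $X$; compare \cite{Ke}.

\begin{lemma}\label{thick}
Let $G$ be infinite, and let $H\leq G$ satisfy $[G:H]=|G|$. Then there are a set $B=BH\subset G$ and point masses $\Upsilon_0,\Upsilon_1$ on $\beta G$ such that $T_{\Upsilon_0}\chi_B=0$ and $T_{\Upsilon_1}\chi_B=1$.
\end{lemma}

\begin{proof}
Enumerate the pairs $(K,i)$, with $K\subset G$ finite and $i\in\{0,1\}$, in order type $|G|$. Choose $t_{K,i}$ recursively so that the sets $Kt_{K,i}H$ are pairwise disjoint; at each stage fewer than $|G|$ cosets $tH$ are forbidden. Take $B=\bigcup_KKt_{K,1}H$, and let $\Upsilon_i$ be a cluster point of the net $(\delta_{t_{K,i}})_K$.
\end{proof}

\begin{lemma}\label{stab}
If $G$ has a C*-simple quotient by a finite normal subgroup, then the stabilisers $G_x$ $(x\in X)$ are all equal to one finite normal subgroup. If not, then for each $n$ there are finitely many $n$-element subsets of $G$ such that every $G_x$ contains one of them.
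\end{lemma}

\begin{proof}
By (F4), the invariant set $\{x:|G_x|\geq n\}$ is open, so it is empty or equal to $X$. If it equals $X$ for all $n$, then (F4) and compactness give the required $n$-element sets. Otherwise all the stabilisers have the same finite order, and so $x\mapsto G_x$ is locally constant. By proximality, any $x,y\in X$ then satisfy $G_{tx}=G_{ty}$ for some $t$. Thus all the stabilisers equal a finite normal subgroup $N$, and $G/N$ is C*-simple by (F5). Conversely, if $N$ is finite and $G/N$ is C*-simple, then $X$ maps onto a boundary on which $G/N$ acts freely, so the stabilisers are finite.
\end{proof}

The next two propositions give the upper bound in Theorem \ref{B}(iii).

\begin{proposition}\label{inW}
Let $G$ be countable and non-amenable, and suppose that every stabiliser $G_x$ equals the finite normal subgroup $N$. Then $\R\subset\W$.
\end{proposition}

\begin{proof}
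Let $\Phi=\Phi_a+\Phi_s$ have norm one, with $\Phi_s\neq0$. We verify the hypothesis of Proposition \ref{glue}. Choose $f\in\ell^\infty(G)$ with $\|f\|\leq1/|N|$ and $\langle\Phi_s,f\rangle\neq0$. Let $C$ be the centraliser of $N$, which is normal and of finite index. Define $b$ to vanish off $N$ and to satisfy
$$b(n)=\frac1{[G:C]}\sum_{tC\in G/C}\langle\Phi_s,(t^{-1}nt)f\rangle\qquad(n\in N).$$
Then $b$ is central and $b(e)\neq0$. Take a boundary map $\theta$. Replacing it by the average of the maps $\theta T_{\delta_t}$ over a transversal for $C$, we may suppose that $\theta(\chi_{tC})=1/[G:C]$ for all $t$. Let $\theta'=\theta T_{|\Phi|}$, another boundary map, and let $d(B)=\|\theta'(\chi_B)\|$. This function is monotone, subadditive and left invariant.

Let $K$, $B$ and $\eta$ be given; we may suppose that $K=KN$. Put $g=T_{|\Phi|}\chi_B$. Partition $G$ into finitely many sets $V_i$, each lying in a coset of $C$, on which the functions $k^{-1}g$ $(k\in K)$ oscillate by at most $\eta$. Fix $x\in X$, put $\lambda_i=\theta(\chi_{V_i})(x)$, and discard the indices with $\lambda_i=0$. Choose a neighbourhood $U$ of $x$ on which each $\theta(\chi_{V_i})$ is strictly positive, and such that $kU\cap k'U=\emptyset$ for $k,k'\in K$ with $kN\neq k'N$. By (F1) there are pairwise disjoint, non-empty clopen sets $U_i\subset U$. Let $D_i=\{s\in G:sx\in U_i\}$. Then $ND_i=D_i$, and for $k,k'\in K$ we have
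\begin{equation}\label{disj}
kD_i\cap k'D_j=\emptyset\quad\text{unless }i=j\text{ and }kN=k'N.
\end{equation}

By \eqref{rigid}, $\theta(T_{|\Phi|}\chi_{D_i})=\chi_{U_i}$. For $y\in U_i$, the mean $\delta_y\circ\theta$ therefore takes the value $1$ at the function $T_{|\Phi|}\chi_{D_i}\leq1$, and it gives $V_i$ positive mass. Hence there is $t_i\in V_i$ with $(t_i|\Phi|)(D_i)>1-\eta$. Let $\Psi=\sum_i\lambda_i\delta_{t_i}$. Then (b) holds, because
$$\sum_i\lambda_ig(kt_i)\leq\theta(k^{-1}g)(x)+\eta\leq d(B)+\eta\qquad(k\in K).$$

The measure $|t_i\Phi_s|$ is singular to every member of the weak*-compact convex set
$$\mathcal Q=\Big\{\mu\circ\theta'+\sum_{n\in N}n|t_i\Phi_a|:\mu\text{ a probability measure on }X\Big\}.$$
By \eqref{meet} and the minimax theorem \cite{Fan},
$$\inf_{0\leq h\leq1}\ \sup_{q\in\mathcal Q}\ \big(\langle q,h\rangle+\langle|t_i\Phi_s|,1-h\rangle\big)=0.$$
For $h\in\ell^\infty(G)$ nearly attaining this infimum, put $E_i=D_i\cap N\{s:h(s)>1/2\}$. In this way we obtain sets $E_i=NE_i\subset D_i$ such that
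\begin{equation}\label{cut}
\|\chi_{E_i}\cdot(t_i\Phi)-t_i\Phi_s\|\leq2\eta,
\end{equation}
and such that $E=\bigcup_iKE_i$ satisfies $d(E)\leq\eta$. Define
$$Su=\sum_{k\in K}\sum_iu(k)\,k\big(\chi_{E_i}\,(t_if)\big).$$
By \eqref{disj}, at most $|N|$ terms are non-zero at any point, so $S$ is a contraction. For $k\in K$ and $\|u\|\leq1$, the function $k^{-1}Su$ agrees on $D_i$ with $\chi_{E_i}\sum_{n\in N}u(kn)\,nt_if$. By \eqref{cut} and the choice of $t_i$,
$$\Big|\langle kt_i\Phi,Su\rangle-\sum_{n\in N}u(kn)\langle\Phi_s,(t_i^{-1}nt_i)f\rangle\Big|\leq3\eta.$$
The mean $\Psi$ gives equal mass to the cosets of $C$. Averaging with the weights $\lambda_i$ therefore yields (a) with $3\eta$ in place of $\eta$, which suffices.
\end{proof}

\begin{proposition}\label{WRW}
For every group $G$ we have $\W\Box\R\Box\W=\{0\}$.
\end{proposition}

\begin{proof}
Let $R\in\R$ have norm one, let $m=\mu\circ\theta$ be a boundary mean, and let $g\in\ell^\infty(G)$ have norm at most one. By density, it is enough to show that $(\bar h\cdot m)\Box R\Box(\bar g\cdot m)=0$ for all $h\in\ell^\infty(G)$.

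For $z\in X$, let $\mathcal H_z$ be the Hilbert space obtained from $\ell^\infty(G)$ and the form $(f|h)_z=\theta(f\bar h)(z)$, which depends continuously on $z$. Write $V_h=T_{\bar h\cdot m}$, so that
$$(V_hf)(s)=\int_X(f|sh)_{sz}\,d\mu(z).$$
Suppose that $|\varphi|\leq P_\mu v$, where $\varphi\in\ell^\infty(G)$ and $0\leq v\in C(X)$. By the Cauchy--Schwarz inequality $|T_R\varphi|^2\leq T_{|R|}P_\mu(v^2)$, and so \eqref{rigid} gives
\begin{equation}\label{dom}
\|T_R\varphi\|_z\leq v(z)\qquad(z\in X).
\end{equation}
Taking $\varphi=V_gf$ and $v(z)=\|f\|_z$, we see that $Q=T_RV_g$ induces a contraction $Q_z$ on each $\mathcal H_z$. The operator $Q'=T_RV_{Qg}$ on $\ell^\infty(G)$ is quasi-nilpotent, because $R\in\R$.

We claim that, for each $h\in\ell^\infty(G)$, the equation $Q'h=Q_yQ_y^*h$ holds in $\mathcal H_y$ for all $y$ in a residual subset of $X$. The bounded function
$$z\mapsto\|Q_z^*h\|_z^2=\sup_{f\in\ell^\infty(G)}\big(2\operatorname{Re}(h|Qf)_z-\|f\|_z^2\big)$$
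is lower semicontinuous, so its points of continuity form a residual set. Let $y$ be such a point, let $\eps>0$, and choose $f\in\ell^\infty(G)$ with $\|Q_y^*h-f\|_y<\eps$. Expanding its square shows that the bounded function $z\mapsto\|Q_z^*h-f\|_z$ is continuous at $y$. It therefore has a majorant $v\in C(X)$ with $v(y)\leq\eps$. Since $Q$ commutes with left translations,
$$|(V_{Qg}h-V_gf)(s)|=\Big|\int_X(Q_{sz}^*h-f\,|\,sg)_{sz}\,d\mu(z)\Big|\leq(P_\mu v)(s).$$
By \eqref{dom}, $\|Q'h-Qf\|_y\leq\eps$. Hence $\|Q'h-Q_yQ_y^*h\|_y\leq2\eps$, which proves the claim.

Apply the claim to each of $h,Q'h,(Q')^2h,\dots$. By Baire's theorem, for a dense set of $y$ we have $(Q_yQ_y^*)^jh=(Q')^jh$ for all $j$, and so $\|(Q_yQ_y^*)^jh\|_y^{1/j}\to0$. The spectral theorem gives $Q_y^*h=0$. Thus, for each $f$, the continuous function $z\mapsto(Qf|h)_z$ vanishes identically. Its integral against $\mu$ is $\langle(\bar h\cdot m)\Box R\Box(\bar g\cdot m),f\rangle$.
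\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Fix a boundary map $\theta$ and points $x,y\in X$, distinct if $G$ is not amenable. Given $B$, $\Upsilon_0$, $\Upsilon_1$ as in Lemma \ref{thick}, define $R_1,R_2\in\M$ by
$$T_{R_1}=(P_x-P_y)\theta,\qquad T_{R_2}=P_x\theta(T_{\Upsilon_1}-T_{\Upsilon_0}).$$
By \eqref{rigid} we have $R_i\Box\M\Box R_i=\{0\}$, so $R_1,R_2\in\R$. The operators $T_{\Upsilon_i}$ preserve pointwise products. Hence, for $u\in C(X)$ and $f=\chi_BP_xu$, equation \eqref{rigid} also gives
\begin{equation}\label{R12}
T_{R_2}f=P_xu,\qquad\langle R_1\Box R_2,f\rangle=u(x)-u(y).
\end{equation}
Taking $H=1$ in Lemma \ref{thick}, we obtain (i) and (ii).

Now let $G$ be countable and non-amenable. If $G$ has a C*-simple quotient by a finite normal subgroup, then $\R^{\Box3}\subset\W\Box\R\Box\W=\{0\}$ by Lemma \ref{stab} and Propositions \ref{inW} and \ref{WRW}.

Suppose that it has no such quotient. Let $\nu$ be an invariant mean on $H=G_x$. We show that $\nu$ is flat. Given $n$, let $p_1,\dots,p_r$ be the uniform probability measures on the $n$-element sets of Lemma \ref{stab}, let $p$ be their average, and let $\alpha_m=\sup_t\Sigma(p^{*m},t\nu)$. For all $t$ and $i$, subadditivity gives $\Sigma(p^{*m}*p_i,t\nu)\leq\alpha_m$. Since $t\nu$ is $G_{tx}$-invariant, for each $t$ there is also an $i$ with
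$$\Sigma(p^{*m}*p_i,t\nu)\leq\Sigma(p_i,t\nu)=\tfrac1n\,\mathbb E|\omega_1+\dots+\omega_n|\leq n^{-1/2}.$$
Thus $\alpha_{m+1}\leq(1-1/r)\alpha_m+n^{-1/2}/r$, and so $\limsup_m\alpha_m\leq n^{-1/2}$, as required.

Let $\Theta$ be given by Proposition \ref{flat}, so that $R_3=\nu\Box\Theta\in\R$. The orbit of $x$ is infinite, so we may define $R_2$ by applying Lemma \ref{thick} to $H$. Choose $u$ with $u(x)\neq u(y)$. The function $f=\chi_BP_xu$ is constant on the cosets $sH$, so $T_\nu f=f$. As $T_\Theta$ is surjective, $f$ lies in the range of $T_{R_3}$. By \eqref{R12}, $R_1\Box R_2\Box R_3\neq0$.
\end{proof}

\section{The Radical When $G$ is Amenable}
\noindent
In this section we prove Theorem \ref{C}. Until that proof, $G$ is a countably infinite amenable group with a left F{\o}lner sequence $(F_n)$. Let $d(B)$ be the supremum of $m(B)$ over all invariant means $m$. By weak*-compactness,
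\begin{equation}\label{folner}
\limsup_n\ \sup_\mu\ \frac1{|F_n|}\sum_{s\in F_n}(s\mu)(B)\leq d(B),
\end{equation}
where $\mu$ ranges over all means. The function $d$ is subadditive and left invariant, and $d(D)\leq1/|F|$ whenever $D$ is $F^{-1}F$-separated. The main step is the following.

\begin{proposition}\label{cons}
If $\Phi\in\R$ then $|\Phi|$ is uniformly conservative.
\end{proposition}

\begin{proof}
Suppose that $\|\Phi\|=1$ and that $\nu=|\Phi|$ is not uniformly conservative. Then there is $c>0$ such that, for every window $L$, we have $(t\nu)(D)>2c$ for some $t$ and some $L$-separated $D$. We verify the hypothesis of Proposition \ref{glue}.

Let $(L_j)$ be windows increasing to $G$. We first construct $t_j\in G$ and $L_j$-separated sets $D_j$ such that
$$(t_j\nu)(D_j)>c,\qquad d(L_jD_j)\leq2^{-j}c,\qquad D_j\cap B_j=\emptyset,\quad\text{where }B_j=\bigcup_{i<j}L_iD_i.$$
At stage $j$ we have $d(B_j)<c$. By \eqref{folner} there is a finite set $F$ such that each mean $\mu$ satisfies $(s\mu)(B_j)<c$ for some $s\in F$. Choose a window $L\supset L_j$ such that $d(D)\leq2^{-j}c/|L_j|$ for every $L$-separated $D$. Take $t$ and an $F^{-1}LF$-separated $D$ with $(t\nu)(D)>2c$, and then $s\in F$ with $(st\nu)(B_j)<c$. Since $sD$ is $L$-separated, we can put $t_j=st$ and $D_j=sD\setminus B_j$. The construction ensures that
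\begin{enumerate}
\item[($*$)] for each finite $L\subset G$ there is $j_0$ such that the sets $lD_j$ $(l\in L,\ j\geq j_0)$ are pairwise disjoint.
\end{enumerate}

Next we define $b$. Choose $f_j$ vanishing off $D_j$, with $\|f_j\|\leq1$ and $\langle t_j\Phi,f_j\rangle=c$. Passing to a subsequence, we may suppose that $b_0(g)=\lim_j\langle t_j\Phi,gf_j\rangle$ exists for every $g\in G$. Then $b_0(e)=c$, and $\|b_0\|_1\leq1$ by ($*$). Passing to a subsequence of $(F_n)$, we may also suppose that the functions
$$b_n(g)=\frac1{|F_n|}\sum_{s\in F_n}b_0(s^{-1}gs)$$
converge pointwise to some $b\in\ell^1(G)$. We have $b(e)=c$, and the F{\o}lner condition shows that $b$ is constant on conjugacy classes, hence central. Let $\mu$ be a weak*-cluster point of $(t_j\nu)$.

Now let $K$, $B$ and $\eta$ be given. Choose a non-empty finite set $L$ with $\sum_{l\notin L}|b(k^{-1}l)|\leq\eta$ for $k\in K$. Then choose $F=F_n=\{s_1,\dots,s_m\}$ such that
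$$\sum_{l\in L}|b_n(k^{-1}l)-b(k^{-1}l)|\leq\eta,\qquad\frac1m\sum_{a=1}^m(ks_a\mu)(B)\leq d(B)+\eta\qquad(k\in K).$$
We select $j_1<\dots<j_m$ such that, for all $k\in K$, all $g\in F^{-1}K^{-1}LF$ and all $a\neq a'$,
\begin{enumerate}
\item[(1)] $|\langle t_{j_a}\Phi,gf_{j_a}\rangle-b_0(g)|<\eta/|L|$;
\item[(2)] $(t_{j_a}\nu)(gD_{j_{a'}})<\eta/(m|L|)$;
\item[(3)] $(ks_at_{j_a}\nu)(B)<(ks_a\mu)(B)+\eta$.
\end{enumerate}
This is done one index at a time, requiring also that $\mu(gD_{j_a})<\eta/(m|L|)$. The $D_j$ are disjoint, so $\rho(gD_j)\to0$ for each fixed mean $\rho$. Each condition on the next index $j$ therefore holds either when $j$ is large, or when $t_j\nu$ lies in a certain weak*-neighbourhood of $\mu$, and so the selection is possible. By taking $j_1$ large we also ensure that the sets $ls_aD_{j_a}$ $(l\in L,\ 1\leq a\leq m)$ are pairwise disjoint, and that their union $E$ has $d(E)\leq\eta$. Define
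$$\Psi=\frac1m\sum_{a=1}^m\delta_{s_at_{j_a}},\qquad Su=\sum_{l\in L}\sum_{a=1}^mu(l)\,ls_af_{j_a}.$$
Then $S$ is a contraction, and (3) gives (b) with $2\eta$ in place of $\eta$. For $k\in K$ and $\|u\|\leq1$ we have
$$(T_\Psi T_\Phi Su)(k)=\frac1m\sum_{a,a'}\sum_{l\in L}u(l)\,\langle t_{j_a}\Phi,\,(s_a^{-1}k^{-1}ls_{a'})f_{j_{a'}}\rangle.$$
By (2), the terms with $a\neq a'$ contribute at most $\eta$ in modulus. By (1), the sum of the others is within $\eta$ of $\sum_{l\in L}u(l)b_n(k^{-1}l)$, which in turn is within $2\eta$ of $\sum_{l\in G}u(l)b(k^{-1}l)=(T_bu)(k)$. Thus (a) holds with $4\eta$ in place of $\eta$, and $\Phi\notin\R$.
\end{proof}

In the opposite direction, uniformly conservative means give rise to radical elements.

\begin{lemma}\label{consflat}
Every uniformly conservative mean $\nu$ on $G$ is flat.
\end{lemma}

\begin{proof}
Given $\eps>0$, take a window $L$ as in the definition of uniform conservativity. By amenability there is a non-empty finite set $F$ with $|FL|\leq2|F|$. Fix $t\in G$ and put $\mu=t\nu$. Let $\alpha\leq\eps$ be the supremum of $\mu(D)$ over $L$-separated sets $D$. Choose such sets with $\mu(D_n)\to\alpha$, and let $\rho$ be a weak*-cluster point of $(\chi_{D_n}\cdot\mu)$, so that $\|\rho\|=\alpha$.

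If $C$ is $L$-separated then so is $(D_n\setminus LC)\cup C$. Hence $\mu(D_n)-\mu(D_n\cap LC)+\mu(C)\leq\alpha$, and in the limit $\mu(C)\leq\rho(LC)\leq\sum_{l\in L}(l\rho)(C)$. Every subset of $G$ is a finite disjoint union of $L$-separated sets, so $\mu\leq\sum_{l\in L}l\rho$.

Let $\sigma=\sum_{g\in FL}g\rho$, which has norm at most $2\eps|F|$. For $s\in F$ we have $s\mu\leq\sigma$, so $s\mu$ has a density $h_s$ with respect to $\sigma$, with $0\leq h_s\leq1$. If $p$ is uniform on $F$, then
$$\Sigma(p,\mu)\leq\frac1{|F|}\int\Big(\sum_{s\in F}h_s^2\Big)^{1/2}d\sigma\leq\frac{\|\sigma\|^{1/2}}{|F|}\Big(\sum_{s\in F}\int h_s\,d\sigma\Big)^{1/2}\leq\sqrt{2\eps}.$$
Since $p$ does not depend on $t$, the result follows.
\end{proof}

The next lemma is a version of the familiar fact that radical elements vanish in $*$-representations.

\begin{lemma}\label{RW}
We have $\R\Box\W=\{0\}$.
\end{lemma}

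\begin{proof}
Let $m$ be an invariant mean, and let $\pi$ be the unitary representation of $G$ on $L^2(\beta G,m)$ by left translation. Extend $\pi$ to a linear map on $\M$ that is continuous from the weak*-topology to the weak operator topology. Approximation by bounded nets in $\ell^1(G)$ shows that $\pi$ is a homomorphism with self-adjoint range. For $R\in\R$, the positive operator $\pi(R)^*\pi(R)$ lies in $\pi(\R)$ and so is quasi-nilpotent. Thus $\pi(R)=0$. For $f,h\in\ell^\infty(G)$ we have $(T_{h\cdot m}f)(s)=(\pi(s)h\,|\,\bar f)$, whence $\langle R\Box(h\cdot m),f\rangle=(\pi(R)h\,|\,\bar f)=0$. The result follows by density.
\end{proof}

Our examples rest on a character estimate of the kind used to prove character rigidity for special linear groups; compare \cite{PT}.

\begin{proposition}\label{psl}
Let $G=\PSL_2(\F)$, where $\F$ is an infinite algebraic extension of a finite field. If a mean $\nu$ on $G$ is singular to every invariant mean, then $\nu$ is not uniformly conservative.
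\end{proposition}

\begin{proof}
Let $\lambda=\sum_sc_s\,s\nu$, with summable weights $c_s>0$. Let $\pi$ be the Koopman representation of $G$ on $L^2(\beta G,\lambda)$, and let $\xi=(d\nu/d\lambda)^{1/2}$. There is no non-zero invariant vector $\zeta$, because $|\zeta|^2\lambda$ would be an invariant measure, and $\lambda$ is singular to all of these. Write $G$ as an increasing union of finite groups $G_n=\PSL_2(q_n)$, with $q_n\geq4$. The projections $\Pi_n$ onto the $G_n$-invariant vectors then tend strongly to $0$.

In $\PSL_2(q)$, for $q\geq4$, non-trivial irreducible characters $\psi$ have degree at least $(q-1)/2$, and the centraliser of any $l\neq e$ has order at most $q+1$ (see \cite[Section 38]{Do}). By column orthogonality, $|\psi(l)|/\psi(e)\leq2\sqrt{q+1}/(q-1)$. For $l\in G_n\setminus\{e\}$, Schur's lemma now gives
$$\frac1{|G_n|}\sum_{t\in G_n}(\pi(t^{-1}lt)\xi\,|\,\xi)\leq\|\Pi_n\xi\|^2+\frac{2\sqrt{q_n+1}}{q_n-1},$$
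and the right-hand side tends to $0$. Moreover
$$(\pi(t^{-1}lt)\xi\,|\,\xi)=\int\Big(\frac{d(lt\nu)}{d\lambda}\,\frac{d(t\nu)}{d\lambda}\Big)^{1/2}d\lambda\geq\|lt\nu\wedge t\nu\|.$$
Given a window $L$, we can thus find $t$ such that $\mu=t\nu$ satisfies $\sum_l\|l\mu\wedge\mu\|<1/2$, where $l$ ranges over $L\setminus\{e\}$. By \eqref{meet} there are sets $B_l$ with $\sum_l\big(\mu(l^{-1}B_l)+\mu(G\setminus B_l)\big)<1/2$. The set $D=\bigcap_l(B_l\setminus l^{-1}B_l)$ is $L$-separated, and $(t\nu)(D)>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{B}(ii) we may suppose that $G$ is amenable. If every uniformly conservative mean lies in $\W$, then $\R\subset\W$ by Proposition \ref{cons}, and so $\R^{\Box2}=\{0\}$ by Lemma \ref{RW}.

Suppose that some uniformly conservative mean lies outside $\W$. Normalising its singular part, we obtain a uniformly conservative mean $\nu$ that is singular to every invariant mean. We claim that $\Gamma\Box\nu\neq0$ for some invariant difference $\Gamma$. If not, then $M\Box\nu$ is the same invariant mean $m$ for every invariant mean $M$. The sequence $|F_n|^{-1}\sum_{s\in F_n}s\nu$ then has $m$ as its only weak*-cluster point, and so converges to it. By Grothendieck's theorem \cite{Gro}, weak*-convergent sequences in $\ell^\infty(G)^*$ converge weakly. But the terms of our sequence lie in the norm-closed subspace of measures singular to $m$, which does not contain $m$. This proves the claim.

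By Lemma \ref{consflat} and Proposition \ref{flat}, there is $\Theta$ such that $\nu\Box\Theta\in\R$ and $T_\Theta$ is surjective. Then $\Gamma\Box(\nu\Box\Theta)=(\Gamma\Box\nu)\circ T_\Theta\neq0$, so that $\R^{\Box2}\neq\{0\}$.

Finally, $\PSL_2(\F)$ is countably infinite and locally finite, hence amenable, and by Proposition \ref{psl} it carries no such mean $\nu$.
\end{proof}

\begin{corollary}\label{subgroups}
Let $G$ be a countably infinite group with $(\rad\ell^1(G)^{**})^{\Box2}=\{0\}$, and let $H\leq G$. Suppose that for each $n$ there is a finite set $F\subset G$ meeting every conjugate of $H$ in at least $n$ points. Then $H$ has finite index in $G$.
\end{corollary}

\begin{proof}
By Theorem \ref{C}, $G$ is amenable. Let $\nu$ be an invariant mean on $H$. Since $t\nu$ is $tHt^{-1}$-invariant, it gives mass at most $1/n$ to each $F^{-1}F$-separated set. Thus $\nu$ is uniformly conservative. By Theorem \ref{C} again, some invariant mean on $G$ gives $H$ positive mass, and so $[G:H]<\infty$.
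\end{proof}

The corollary applies to any infinite subgroup with finitely many conjugates, and so recovers \cite[Theorem 1.3]{W20} for countable groups. It also applies to a point stabiliser in the finitary alternating group on $\N$. Among infinite, simple, locally finite groups, therefore, the radical has square zero for some and not for others.

\begin{thebibliography}{99}

\bibitem{BKKO} E.\ Breuillard, M.\ Kalantar, M.\ Kennedy, and N.\ Ozawa, C*-simplicity and the unique trace property for discrete groups, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{126} (2017), 35--71.

\bibitem{Chou} C.\ Chou, Elementary amenable groups, \emph{Illinois J. Math.} \textbf{24} (1980), 396--407.

\bibitem{CY} P.\ Civin and B.\ Yood, The second conjugate space of a Banach algebra as an algebra, \emph{Pacific J. Math.} \textbf{11} (1961), 847--870.

\bibitem{DL} H.\ G.\ Dales and A.\ T.-M.\ Lau, \emph{The second duals of Beurling algebras}, Mem. Amer. Math. Soc. \textbf{177} (2005).

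\bibitem{Do} L.\ Dornhoff, \emph{Group representation theory, Part A}, Marcel Dekker, New York, 1971.

\bibitem{Fan} K.\ Fan, Minimax theorems, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{39} (1953), 42--47.

\bibitem{Grab} S.\ Grabiner, The nilpotency of Banach nil algebras, \emph{Proc. Amer. Math. Soc.} \textbf{21} (1969), 510.

\bibitem{Gra} E.\ E.\ Granirer, The radical of $L^\infty(G)^*$, \emph{Proc. Amer. Math. Soc.} \textbf{41} (1973), 321--324.

\bibitem{Gro} A.\ Grothendieck, Sur les applications lin\'eaires faiblement compactes d'espaces du type $C(K)$, \emph{Canad. J. Math.} \textbf{5} (1953), 129--173.

\bibitem{KK} M.\ Kalantar and M.\ Kennedy, Boundaries of reduced C*-algebras of discrete groups, \emph{J. Reine Angew. Math.} \textbf{727} (2017), 247--267.

\bibitem{Ke} M.\ Kennedy, An intrinsic characterization of C*-simplicity, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{53} (2020), 1105--1119.

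\bibitem{Ne} B.\ H.\ Neumann, Groups covered by permutable subsets, \emph{J. London Math. Soc.} \textbf{29} (1954), 236--248.

\bibitem{PT} J.\ Peterson and A.\ Thom, Character rigidity for special linear groups, \emph{J. Reine Angew. Math.} \textbf{716} (2016), 207--228.

\bibitem{Ro} H.\ P.\ Rosenthal, On relatively disjoint families of measures, with some applications to Banach space theory, \emph{Studia Math.} \textbf{37} (1970), 13--36.

\bibitem{W18} J.\ T.\ White, The radical of the bidual of a Beurling algebra, \emph{Q. J. Math.} \textbf{69} (2018), 975--993.

\bibitem{W20} J.\ T.\ White, Algebras associated with invariant means on the subnormal subgroups of an amenable group, arXiv:2008.09069 (2020).

\bibitem{W26} J.\ T.\ White, Radicals of biduals of Beurling algebras can be different for the two Arens products, arXiv:2602.02764 (2026).

\bibitem{Wi} J.\ S.\ Wilson, Groups with every proper quotient finite, \emph{Proc. Cambridge Philos. Soc.} \textbf{69} (1971), 373--391.

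\end{thebibliography}
\end{document}
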